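\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title{Finite energy solutions of the Wess--Zumino--Witten equation and harmonic maps into the space of K\"ahler potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
We extend Wu's potential theory for the Wess--Zumino--Witten (WZW) equation to potentials of finite energy on an arbitrary compact K\"ahler manifold. We prove that $\omega$-harmonicity on graphs characterizes the equation without any regularity assumption, that the $L^p$ Mabuchi distance between two solutions is subharmonic for every $p\geq1$, and that the Dirichlet problem is well posed for all integrable boundary data with values in the finite energy space $\cE^p$. Of the two assertions in Wu's conjecture on superharmonicity, we prove one and disprove the other.

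Over domains in $\R^m$, the solutions with values in $\cE^2$ are exactly the energy minimizing harmonic maps of Korevaar and Schoen. For polarized manifolds, the solutions of the Dirichlet problem are limits of their finite dimensional counterparts for all integrable data.
\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and let $\cH_\omega$ be the set of smooth functions $\phi$ with $\omega_\phi=\omega+\ddb\phi>0$. Let $D\subset\C^m$ be a domain, $\beta=i\sum_j dz_j\wedge d\bar z_j$, and $\pi:D\times X\to X$ the projection. We regard a function $u$ on $D\times X$ as a map $z\mapsto u(z)=u(z,\cdot)$. The Wess--Zumino--Witten (WZW) equation is
\begin{equation}\label{WZW}
W(u):=(\pi^*\omega+\ddb u)^{n+1}\wedge\beta^{m-1}=0 .
\end{equation}
For $m=1$ this is the homogeneous Monge--Amp\`ere equation of \cite{Sem,Don99}. For functions independent of $\im z$, it is the equation for harmonic maps into $\cH_\omega$ with the Mabuchi metric. In \cite{Wu23,Wu24}, Wu studied (\ref{WZW}) through the following notions, modeled on the interpolation of norms (see \cite{CS}).

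\begin{definition}\label{def graphs}
An upper semicontinuous $u:D\times X\to[-\infty,\infty)$ is \emph{$\omega$-subharmonic on graphs}, or briefly a \emph{subsolution}, if $u(z,f(z))+\psi(f(z))$ is subharmonic whenever $f$ is a local holomorphic map from $D$ to $X$ and $\psi$ is a local potential of $\omega$. A lower semicontinuous $u:D\times X\to(-\infty,\infty]$ is \emph{$\omega$-superharmonic on graphs} if $z\mapsto\sup_X(v(z)-u(z))$ is subharmonic for every open $U\subset D$ and every subsolution $v$ on $U\times X$. A function with both properties is \emph{$\omega$-harmonic on graphs}.
\end{definition}

Wu proved that a $C^2$ function with $\omega_{u(z)}>0$ for all $z$ is $\omega$-harmonic on graphs if and only if it satisfies (\ref{WZW}). When $\omega$ is integral, he also proved that continuous boundary data have an $\omega$-harmonic extension. The first result does not in general apply to the function produced by the second, which need not be $C^2$. Our purpose is to remove the assumptions of regularity, positivity and integrality, and to carry the theory over to the metric completions of $\cH_\omega$, whose elements may be unbounded.

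For $1\leq p<\infty$, let $(\cE^p,d_p)$ be the completion of $\cH_\omega$ for the $L^p$ Mabuchi metric, identified by Darvas \cite{Dar15,Dar17} with a finite energy class in $\PSH(X,\omega)$. With $\Vol=\int_X\omega^n$, the Monge--Amp\`ere energy is
$$E(\phi)=\frac1{(n+1)\Vol}\sum_{l=0}^n\int_X\phi\,\omega_\phi^l\wedge\omega^{n-l}.$$
It extends to $\PSH(X,\omega)$ by decreasing limits, and it is finite exactly on $\cE^1$.

\begin{definition}\label{def weak}
A subsolution $u$ is \emph{maximal} if, for every ball $B\Subset D$ and every subsolution $v$ defined near $\overline B\times X$, the inequality $v\leq u$ on $\partial B\times X$ implies $v\leq u$ on $B\times X$. It is a \emph{weak solution} of (\ref{WZW}) if $W(u_j)\to0$ weakly whenever $U\Subset D$ is open and $u_j$ are smooth subsolutions decreasing to $u$ on $U\times X$.
\end{definition}

Such sequences $u_j$ always exist (Lemma \ref{regularization}). For a continuous subsolution, $W(u)$ is a well defined positive measure (Lemma \ref{measure}), and $u$ is a weak solution exactly when this measure is zero. Our first result characterizes the WZW equation.

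\begin{theorem}\label{characterize}
Let $u$ be $\omega$-subharmonic on graphs in $D\times X$, with $u(z)\in\cE^1$ for at least one $z\in D$. The following are equivalent.
\begin{enumerate}[(a),nosep]
\item $u$ is maximal.
\item $u$ is a weak solution of the WZW equation.
\item $z\mapsto E(u(z))$ is harmonic in $D$.
\end{enumerate}
If $u$ is real-valued and continuous, they hold if and only if $u$ is $\omega$-harmonic on graphs.
\end{theorem}

Functions $\omega$-harmonic on graphs are continuous by definition, so they are precisely the continuous weak solutions. The finite energy assumption cannot be dropped (see the Appendix). For supersolutions we have a local description. Call a $C^2$ function $q$ on an open subset of $D\times X$ a \emph{strict subsolution} if $\omega_{q(z)}>0$ and $W(q)>0$.

\begin{theorem}\label{super}
Let $u:D\times X\to\R$ be continuous with $u(z)\in\PSH(X,\omega)$ for all $z$. Then $u$ is $\omega$-superharmonic on graphs if and only if it is a viscosity supersolution, that is, $q-u$ has no local maximum when $q$ is a locally defined strict subsolution. If $u$ is $C^2$, this is equivalent to $W(u)\leq0$.
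\end{theorem}

For $C^2$ functions with $\omega_{u(z)}>0$, Wu showed that $W(u)\leq0$ implies $\omega$-superharmonicity on graphs. He conjectured \cite[Section 3]{Wu24} that the complex Legendre transform turns subharmonicity into superharmonicity, and that this would give the converse implication. Theorem \ref{super} proves the converse. The assertion on the Legendre transform is false, even for smooth geodesics over $\mathbb P^1$, as we show in the Appendix.

We turn to the geometry of solutions. An \emph{$\cE^p$-solution} is a weak solution with values in $\cE^p$ for which $d_p(u(z),0)$ is locally bounded. Every weak solution in Theorem \ref{characterize} is an $\cE^1$-solution, because $d_1(u(z),c)=c-E(u(z))$ for constants $c\geq u(z)$. Wu observed that the sup-norm distance between $\omega$-harmonic functions is subharmonic. We show that this is also true of the Mabuchi distance $d_2$, and of every $d_p$.

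\begin{theorem}\label{distance}
Let $1\leq p<\infty$. Every $\cE^p$-solution is continuous as a map into $(\cE^p,d_p)$. If $u$ and $v$ are $\cE^p$-solutions, then $z\mapsto d_p(u(z),v(z))$ is subharmonic in $D$.
\end{theorem}

For geodesics, the role of the energy is classical \cite{BBGZ}, and the convexity of the distance was proved in \cite{CalabiChen} for $p=2$, in \cite{BDL} for $p=1$, and in \cite{ChenCheng,Lem} in general. For $m=1$ and integral $\omega$, Reboulet \cite{Reb} studied maximal finite energy metrics, also on nontrivial families. He related maximality to the energy and proved that $d_1$ is subharmonic.

Now let $D$ be bounded and regular for the Laplacian, and let $\mu_z$ be its harmonic measure at $z$. We write $L^1(\partial D,\cE^p)$ for the space of Borel maps $\nu:\partial D\to\cE^p$ with $\int d_p(\nu,0)\,d\mu_z<\infty$. By Harnack's inequality, this condition does not depend on $z$. We say that $\nu$ is a \emph{continuous datum} if it is real-valued and continuous on $\partial D\times X$ and $\nu(\zeta)\in\PSH(X,\omega)$ for all $\zeta$.

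\begin{theorem}\label{dirichlet}
For every $\nu\in L^1(\partial D,\cE^p)$ there is a unique $\cE^p$-solution $V=V[\nu]$ such that
\begin{equation}\label{boundary}
d_p(V(z),\phi)\leq\int_{\partial D}d_p(\nu,\phi)\,d\mu_z\quad\text{for all }z\in D,\ \phi\in\cE^p .
\end{equation}
For any two such data,
\begin{equation}\label{contraction}
d_p\big(V[\nu](z),V[\nu'](z)\big)\leq\int_{\partial D}d_p(\nu,\nu')\,d\mu_z .
\end{equation}
If $\nu$ is $d_p$-continuous, $V$ is the unique $\cE^p$-solution extending $d_p$-continuously to $\overline D$ with boundary values $\nu$. If $\partial D$ is smooth, $V$ has nontangential limit $\nu$ almost everywhere. If $\nu$ is a continuous datum, $V$ is the Perron envelope of \cite{Wu24}; it is continuous on $\overline D\times X$ and $\omega$-harmonic on graphs.
\end{theorem}

The last sentence removes the integrality assumption, as asked in \cite{Wu23,Wu24}. When each $\nu(\zeta)$ is constant on $X$, $V$ is the Poisson integral of $\nu$, so the integrability assumption cannot be weakened.

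\subsection{Harmonic maps}

By the \emph{real case} we mean that $D=D'+i\R^m$ for a domain $D'\subset\R^m$ and that data and solutions depend only on $t=\re z$. Boundaries, harmonic measures, regularity and relative compactness then refer to $D'$. With this convention, Theorem \ref{dirichlet} holds for bounded regular $D'$, and we prove the two versions together.

In \cite{Wu24}, $V$ is regarded as a weak harmonic map on the grounds that it satisfies the harmonic map equation whenever it is $C^2$. There is also an intrinsic notion, because $(\cE^2,d_2)$ is a complete CAT(0) space \cite{Dar17}. A continuous map $D'\to\cE^2$ is \emph{harmonic} if, on every ball $B\Subset D'$, it has finite Korevaar--Schoen energy and minimizes this energy among maps with the same trace \cite{KS}. The two notions agree.

\begin{theorem}\label{harmonic}
A map $D'\to\cE^2$ is harmonic if and only if it is an $\cE^2$-solution. If $D'$ is bounded with smooth boundary and $\nu$ is the trace of a map in $W^{1,2}(D',\cE^2)$, then $V[\nu]$ is the unique energy minimizer with trace $\nu$. Moreover, for every $p$, all $\cE^p$-solutions in the real case are locally Lipschitz for $d_p$.
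\end{theorem}

For quantization, assume that $\omega$ is the curvature of a Hermitian line bundle $(L,h)$. Let $\cH_k$ be the space of inner products on $H^0(X,L^k)$, and put
$$H_k(\phi)(s,s)=\int_Xh^k(s,s)e^{-k\phi}\omega^n,\qquad FS_k(G)=\frac1k\log\sup_{G(s,s)\leq1}h^k(s,s).$$
Let $V^k:D\to\cH_k$ be the Hermitian--Yang--Mills (HYM) metric on $D\times H^0(X,L^k)$ with boundary values $H_k(\nu)$. In the real case it is a harmonic map into $\cH_k$. For integrable $\nu$, the boundary condition is the analogue of (\ref{boundary}); existence and uniqueness are shown in Section \ref{sec harmonic}.

\begin{theorem}\label{quantization}
Let $1\leq p<\infty$ and $\nu\in L^1(\partial D,\cE^p)$, in the complex or the real case. Then
$$\lim_{k\to\infty}d_p\big(FS_k(V^k(z)),V[\nu](z)\big)=0,$$
locally uniformly in $z$.
\end{theorem}

Geodesics were quantized by Phong and Sturm \cite{PS} and Berndtsson \cite{BerProb}, and toric harmonic maps by Rubinstein and Zelditch \cite{RZ}. Wu \cite{Wu23,Wu24} treated every $m$ for continuous data and obtained uniform convergence, which is impossible when $V$ is unbounded. Darvas, Lu and Rubinstein \cite{DLR} treated data in $\cE^p$ when $D'$ is an interval. We use the comparison scheme of \cite{DLR,Wu23}. What allows us to apply it to singular data for every $m$ is (\ref{contraction}).

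Section \ref{sec lemmas} contains the preliminary lemmas. Theorems \ref{characterize} and \ref{super} are proved in Section \ref{sec char}, and Theorems \ref{distance} and \ref{dirichlet} in Section \ref{sec dist}. Section \ref{sec harmonic} deals with harmonic maps and quantization, and the Appendix contains two examples. No line bundle is used before the proof of Theorem \ref{quantization}.

\section{Lemmas}\label{sec lemmas}

For a function $f$ on $X$, let $P(f)$ be the largest $\omega$-plurisubharmonic function below $f$. If $f$ is continuous, so is $P(f)$, and $\omega_{P(f)}^n$ is carried by $\{P(f)=f\}$ (see \cite{GZ}). Clearly $P$ is $1$-Lipschitz for the sup norm. We use the following facts from \cite{Dar15,Dar17}; see also \cite[Chapter 3]{Dar19}. Constants $C$ in this list depend only on $X,\omega,p$.

\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $(\cE^p,d_p)$ is complete and separable, and $\cH_\omega$ is dense in it. A decreasing sequence with limit in $\cE^p$ converges for $d_p$. We have $d_1(\phi_0,\phi_1)\leq d_p(\phi_0,\phi_1)\leq\sup|\phi_0-\phi_1|$ and $|\sup\phi|\leq C(1+d_1(\phi,0))$. Convergence for $d_1$ implies convergence in $L^1(X)$.
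\item\label{E2} If $\phi_0\leq\phi\leq\phi_1$, then
$$\max\big(d_p(\phi_0,\phi),d_p(\phi,\phi_1)\big)^p\leq d_p(\phi_0,\phi_1)^p\leq\frac1\Vol\int_X(\phi_1-\phi_0)^p\omega_{\phi_0}^n .$$
Also $\int_X|\phi|^p\omega_\phi^n\leq Cd_p(\phi,0)^p$.
\item\label{E3} $E$ is increasing, continuous along decreasing sequences, and $E(\phi+c)=E(\phi)+c$. Moreover,
$$d_1(\phi_0,\phi_1)=E(\phi_0)+E(\phi_1)-2E\big(P(\min(\phi_0,\phi_1))\big).$$
In particular, $E$ is $1$-Lipschitz and strictly increasing on $\cE^1$.
\item\label{E4} Two points of $\cE^p$ are joined by the weak geodesic $(\phi_r)_{0\leq r\leq1}$. The function $\phi_{\re\zeta}(x)$ is $\pi^*\omega$-plurisubharmonic in $(\zeta,x)$, and $E(\phi_r)$ is affine. These curves are the geodesics of the CAT(0) space $\cE^2$. If $\phi_0,\phi_1\in\cH_\omega$, the initial velocity $\dot\phi_0$ is bounded by $\sup|\phi_1-\phi_0|$, and $d_p(\phi_0,\phi_1)^p=\Vol^{-1}\int_X|\dot\phi_0|^p\omega_{\phi_0}^n$.
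\end{enumerate}

In product coordinates $(z,x)$, write a real $(1,1)$-form $\alpha$ as a Hermitian matrix $\left(\begin{smallmatrix}a&b^*\\ b&M\end{smallmatrix}\right)$, where $a$ is $m\times m$ and $M$ is $n\times n$. Let $\Gamma$ be the closed convex cone defined by
$$\Tr_A\alpha:=\Tr(a+A^*b+b^*A+A^*MA)\geq0\quad\text{for all $n\times m$ matrices }A .$$
By the chain rule, a $C^2$ function $u$ is a subsolution if and only if $\pi^*\omega+\ddb u\in\Gamma$. The cone contains the semipositive forms, and $M\geq0$ on $\Gamma$. Completing the square shows that its interior is $\{M>0,\ \Tr(a-b^*M^{-1}b)>0\}$.

\begin{lemma}\label{cone}
If $\alpha_1,\dots,\alpha_l\in\Gamma$, then $\alpha_1\wedge\dots\wedge\alpha_l\wedge\beta^{m-1}$ is a positive form. A form $\alpha$ with $M\geq0$ is interior to $\Gamma$ if and only if $\alpha^{n+1}\wedge\beta^{m-1}>0$.
\end{lemma}

\begin{proof}
For the first claim we may assume that each $\alpha_j$ is interior. Then $\alpha_j=\alpha_j'+\sigma_j$, where $\alpha_j'\geq0$ and $\sigma_j$ is the form in the $z$ variables given by $a-b^*M^{-1}b$. We have $\sigma_j\wedge\beta^{m-1}=c_j\beta^m$ with $c_j>0$. So the product does not change when each $\alpha_j$ is replaced by the semipositive form $\alpha_j'+c_j\beta$.

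The density of $\alpha^{n+1}\wedge\beta^{m-1}$ is a positive multiple of the sum of the $m$ principal minors of order $n+1$ containing $M$. This sum is $\det M\,\Tr a-\Tr(b^*\operatorname{adj}(M)b)$. It is nonpositive if $M\geq0$ is singular, and equals $\det M\,\Tr(a-b^*M^{-1}b)$ if $M>0$.
\end{proof}

Thus $q$ is a strict subsolution exactly when $\pi^*\omega+\ddb q$ is interior to $\Gamma$.

Subsolutions make sense on open subsets of $D\times X$. They inherit from subharmonic functions the stability under maxima, convex combinations, decreasing limits and gluing. In a chart we work with $\varphi=u+\psi$, which we also call a subsolution; there we may translate and mollify as well. By \cite[Lemma 3.1]{Wu23}, whose proof is local, $\varphi$ is subharmonic in $z$ and plurisubharmonic in $x$. Being upper semicontinuous, it is subharmonic in $(z,x)$. A subharmonic function is the decreasing limit of its mollifications. Hence a subharmonic $\varphi\not\equiv-\infty$ is a subsolution if and only if
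\begin{equation}\label{distribution}
\Tr_A\ddb\varphi\geq0\quad\text{as a distribution, for every constant matrix }A .
\end{equation}
By Choquet's lemma, it follows that the upper regularization of the supremum of a family of subsolutions, locally bounded above, is a subsolution.

\begin{lemma}\label{slices}
Let $u:D\to\cE^1$ be $d_1$-continuous, and assume that $\varphi=u+\psi$ satisfies (\ref{distribution}) in every chart. Then $u$ is a subsolution.
\end{lemma}

\begin{proof}
Convolve $\varphi$ with radial kernels in the $x$ variables only. By \ref{E1} the resulting functions are continuous in $(z,x)$. They satisfy (\ref{distribution}), so their mollifications, and hence they themselves, are subsolutions. They decrease to $\varphi$ at every point.
\end{proof}

The next lemma is a form of \cite[Lemma 2.2]{Wu23}, which rests on the method of B\l ocki and Ko\l odziej \cite{BK}. We include a proof to cover unbounded functions and the real case.

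\begin{lemma}\label{regularization}
Let $u$ be a subsolution on $D\times X$, let $U\Subset D$, and let $f$ be continuous near $\overline U\times X$ with $u<f$. There is a smooth strict subsolution $w$ near $\overline U\times X$ with $u<w<f$ on $\overline U\times X$. Consequently, $u$ is a decreasing limit of smooth strict subsolutions on $\overline U\times X$. In the real case these can be chosen independent of $\im z$.
\end{lemma}

\begin{proof}
Replace $u$ by $\max(u,-c_0)$ with $c_0$ large, and then by a convolution in $z$ with a radial kernel of small support. This increases $u$ and keeps $u<f$. After subtracting a constant from $u$ and $f$, we may assume that $u$ is bounded and negative near $\overline U\times X$.

Cover $X$ by finitely many coordinate balls $N_l$, with potentials $\psi_l$ defined on larger balls. Let $\rho_r$ be a radial kernel of radius $r$ in the $x$ variables, and put $u_l=(u+\psi_l)*\rho_r-\psi_l$. For small $r$, these are smooth subsolutions with $u\leq u_l\leq f-c_1$, where $c_1>0$ is independent of $r$.

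We claim that $u_l-u_{l'}\to0$ uniformly on overlaps as $r\to0$. Fix $(z,x)$, put $\varphi=u(z)+\psi_l$, and let $M_r$ be the maximum of $\varphi$ on $\overline B(x,r)$, attained at $y$. Since $M_r$ is bounded, increasing and convex in $\log r$, we have $M_{Kr}-M_{r/K}=O(1/|\log r|)$ for fixed $K\geq3$, uniformly in $(z,x)$. The sub-mean value inequality on $B(y,2r)\supset B(x,r)$ gives
$$0\leq M_{3r}-\varphi*\rho_r(x)\leq C(M_{3r}-M_r).$$
So $u_l(z,x)$ differs by $o(1)$ from the supremum of $u(z)$ over the Riemannian ball of radius $r$ about $x$. This supremum does not depend on $l$, and the claim follows.

Choose smooth $\eta_l\geq0$ compactly supported in $N_l$, such that $\omega_{\eta_l}>0$ and $\max_l\eta_l$ is a positive constant $c$. The functions
$$w_l=(1-\varepsilon)u_l+\varepsilon\big(\eta_l+|\re z|^2+1\big)$$
are strict subsolutions larger than $u$. Fix a small $\varepsilon$, and then a small $r$. By the claim, $w_l<\max_{l'}w_{l'}-\varepsilon c/2$ near $\partial N_l$. Hence the regularized maximum of the $w_l$, of width $\varepsilon c/8$, is a smooth strict subsolution between $u$ and $f$. For the second assertion, take continuous $f_j>u$ decreasing to $u$, and choose inductively $u<u_j<\min(f_j,u_{j-1})$.
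\end{proof}

\begin{lemma}\label{measure}
The operator $W$ extends uniquely to continuous subsolutions, with values in positive measures, so that it is local and weakly continuous under locally uniform convergence. On $C^{1,1}$ subsolutions it is given by the pointwise formula.
\end{lemma}

\begin{proof}
Work in a chart, with Euclidean K\"ahler form $\gamma$. Let $\varphi_1,\dots,\varphi_l$ be smooth subsolutions, $l\leq n+1$. By Lemma \ref{cone}, the closed form
$$T=\ddb\varphi_2\wedge\dots\wedge\ddb\varphi_l\wedge\beta^{m-1}\wedge\gamma^{n+1-l}$$
is positive. For a cutoff function $\chi\geq0$,
$$\int\chi\,\ddb\varphi_1\wedge T=\int\varphi_1\,\ddb\chi\wedge T\leq C_\chi\sup|\varphi_1|\int_{\operatorname{supp}\chi}\gamma\wedge T .$$
By induction, the positive forms $\ddb\varphi_1\wedge\dots\wedge\ddb\varphi_l\wedge\beta^{m-1}$ have local masses at most $C\prod\sup|\varphi_j|$. This is the Chern--Levine--Nirenberg inequality in our setting. Writing $W(\varphi)=(\ddb\varphi)^{n+1}\wedge\beta^{m-1}$ in the chart, we get that
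$$\int\chi\,\big(W(\varphi)-W(\varphi')\big)=\sum_{l=0}^n\int(\varphi-\varphi')\,\ddb\chi\wedge(\ddb\varphi)^l\wedge(\ddb\varphi')^{n-l}\wedge\beta^{m-1}$$
is $O(\sup|\varphi-\varphi'|)$ for uniformly bounded smooth subsolutions. The first assertion follows by mollification. If $\varphi$ is $C^{1,1}$, the Hessians of its mollifications converge boundedly almost everywhere, which gives the second.
\end{proof}

The last lemma of this section leads from the maximum principle to the equation. The use of second differences in its proof goes back to Bedford and Taylor \cite{BT}.

\begin{lemma}\label{local}
If a continuous subsolution $u$ is a viscosity supersolution, then $W(u)=0$.
\end{lemma}

\begin{proof}
Put $\varphi=u+\psi$ in a chart, and take concentric balls $B_0\Subset B_1\Subset B_2\Subset B_3$ relatively compact in the chart. Let $\chi\geq0$ be smooth, compactly supported in $B_1$, and equal to $1$ on $B_0$. Given $0<\varepsilon<1/2$, let $\varphi'$ be a mollification with $|\varphi'-\varphi|\leq\varepsilon$ on $\overline B_3$. Let $w$ be the largest subsolution on $B_3$ below $f=\varphi'+\chi$. Then $\varphi'\leq w\leq f$, so $w=f$ outside $\operatorname{supp}\chi$.

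For a large constant $C$ and all small $\xi\in\C^{m+n}$, the subsolution
$$w_\xi(y)=\tfrac12\big(w(y+\xi)+w(y-\xi)\big)-C|\xi|^2$$
is below $f$ on $B_2$, and hence below $w$ outside $\operatorname{supp}\chi$. So $\max(w,w_\xi)$, extended by $w$, competes in the definition of $w$, and $w_\xi\leq w$ on $B_2$. The mollifications of $w$ therefore have real Hessians bounded above, with nonnegative trace. Thus $w$ is $C^{1,1}$ in $B_2$.

On $\overline B_1$, $w$ is a uniform limit of smooth strict subsolutions $q$. By assumption, each $q-\varphi$ attains its maximum on $\partial B_1$, where $w=\varphi'$. Hence $w\leq\varphi+\varepsilon$ on $B_1$. It follows that $|w-\varphi|\leq\varepsilon$ and $w<f$ on $B_0$.

At almost every $y_0\in B_0$, $w$ has a second order Taylor polynomial $Q$, and $\ddb Q\in\Gamma$. Suppose that $\ddb Q$ is interior to $\Gamma$. For small $\eta>0$, the function $q=Q-\eta|y-y_0|^2+\eta r^2/2$ is a subsolution. For small $r$, it is below $f$ on $B(y_0,r)$ and below $w$ on the boundary of this ball, while $q(y_0)>w(y_0)$. Gluing $\max(q,w)$ to $w$ contradicts the definition of $w$. By Lemmas \ref{cone} and \ref{measure}, $W(w)=0$ on $B_0$. Letting $\varepsilon\to0$ gives $W(\varphi)=0$ on $B_0$.
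\end{proof}

\section{Proof of Theorems \ref{characterize} and \ref{super}}\label{sec char}

Recall that an upper semicontinuous function is subharmonic if it lies below a harmonic polynomial on a closed ball whenever it lies strictly below it on the boundary sphere.

\begin{proof}[Proof of Theorem \ref{super}]
Let $u$ be a viscosity supersolution and $v$ a subsolution on $U\times X$. Let $B\Subset U$ be a ball and $g$ a harmonic polynomial with $v-g<u$ on $\partial B\times X$. Choose smooth strict subsolutions $v_j$ decreasing to $v-g$ on $\overline B\times X$. By compactness, $v_j<u$ on $\partial B\times X$ for large $j$. Since $v_j-u$ has no local maximum in $B\times X$, we get $v-g\leq v_j<u$ there. So $\sup_X(v(z)-u(z))$, which is upper semicontinuous because $X$ is compact, is subharmonic.

Conversely, suppose that $q$ is a strict subsolution and $q-u$ has a local maximum at $(z_0,x_0)$. After subtracting from $q$ a constant and a small quadratic function, we have $q=u$ at this point and
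$$q\leq u-\varepsilon\big(|z-z_0|^2+|x-x_0|^2\big)\quad\text{on }U\times\overline N,$$
where $U$ is a ball about $z_0$ and $N$ is a coordinate ball of radius $r$ about $x_0$. Put $\eta=\varepsilon r^2/2$, and shrink $U$ so that $|u(z)-u(z_0)|<\eta/2$ for $z\in U$. On $U\times\partial N$ we have $q\leq u-2\eta<u(z_0)-\eta$. Therefore
$$v=\begin{cases}\max(q,\,u(z_0)-\eta)&\text{on }U\times N,\\ u(z_0)-\eta&\text{on }U\times(X\setminus N)\end{cases}$$
is a subsolution on $U\times X$. The function $\sup_X(v(z)-u(z))$ vanishes at $z_0$ and is at most $\max(-\varepsilon|z-z_0|^2,-\eta/2)$. It is not subharmonic, so $u$ is not $\omega$-superharmonic on graphs.

Finally, let $u$ be $C^2$. If $W(u)>0$ at a point, then $u$ is a strict subsolution nearby by Lemma \ref{cone}, and we can take $q=u$. If $q-u$ has a local maximum, then $\ddb u\geq\ddb q$ at that point, and $W(u)>0$ there by the same lemma.
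\end{proof}

We will need the Dirichlet problem for continuous data. Let $D$ be bounded and regular, or consider the real case with $D'$ bounded and regular. Write $Hf(z)=\int f\,d\mu_z$. For a continuous datum $\nu$, the function $H\nu$ is continuous on $\overline D\times X$. Define $V[\nu]$ as the supremum of all subsolutions below $H\nu$. By the maximum principle in $z$, this is the Perron envelope of \cite{Wu24}. In the real case we allow the competitors to depend on $\im z$. The family is invariant under imaginary translations, so its supremum does not depend on $\im z$.

\begin{lemma}\label{perron}
For a continuous datum $\nu$, the envelope $V=V[\nu]$ is a maximal subsolution. It extends continuously to $\overline D\times X$ with boundary values $\nu$.
\end{lemma}

\begin{proof}
The upper regularization of $V$ is a subsolution below $H\nu$, so it equals $V$. We use barriers as in \cite{Wu24}. For $\zeta_0\in\partial D$ put $e(\zeta)=\sup_X|\nu(\zeta)-\nu(\zeta_0)|$. Then $\nu(\zeta_0)-He$ is a competitor, so $0\leq H\nu-V\leq2He$. The right side tends to $0$ at $\zeta_0$. Hence $H\nu-V\to0$ uniformly at the boundary.

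Given $\varepsilon>0$, take any $U\Subset D$ so large that $V>H\nu-\varepsilon$ outside a compact subset of $U$. Lemma \ref{regularization} gives a smooth subsolution $w$ with $V<w<H\nu+\varepsilon$ on $\overline U\times X$. Near $\partial U\times X$ we have $w-2\varepsilon<V$. So $\max(V,w-2\varepsilon)$, extended by $V$, is a competitor. Thus $V<w\leq V+2\varepsilon$ on $U\times X$, and $V$ is continuous.

If $v$ is a subsolution near $\overline B\times X$ and $v\leq V$ on $\partial B\times X$, then $v\leq H\nu$ on $B\times X$ by the maximum principle in $z$. Gluing $\max(v,V)$ to $V$ gives a competitor, so $v\leq V$ on $B\times X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{characterize}]
For smooth $v$ and a test function $\chi$ on $D$, we expand $W(v)$ using $\omega^{n+1}=0$ and integrate by parts. Since $\ddb\chi\wedge\beta^{m-1}$ has top degree in $z$, we get
\begin{equation}\label{push}
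\int_{D\times X}\chi\,W(v)=(n+1)\Vol\int_DE(v(z))\,\ddb\chi\wedge\beta^{m-1}.
\end{equation}
So $E(v(z))$ is subharmonic for smooth subsolutions $v$. By Lemma \ref{regularization} and \ref{E3}, it is subharmonic or identically $-\infty$ for every subsolution. Under our assumption, $E(u(z))$ is therefore subharmonic and locally integrable.

(b)$\Leftrightarrow$(c). Let smooth subsolutions $u_j$ decrease to $u$ on $U\times X$. By (\ref{push}) and monotone convergence, the push-forwards to $U$ of the positive measures $W(u_j)$ converge to a fixed positive multiple of $\Delta E(u(z))$. Since $X$ is compact, $W(u_j)\to0$ if and only if this limit is zero.

(c)$\Rightarrow$(a). Let $v$ be a subsolution near $\overline B\times X$ with $v\leq u$ on $\partial B\times X$, and put $w=\max(u,v)$. The subharmonic function $E(w(z))-E(u(z))$ vanishes on $\partial B$, so it is nonpositive in $B$. As $E$ is strictly increasing, $w=u$ on $B\times X$.

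Next let $u$ be continuous. If $u$ is maximal, we apply maximality to $v-g$, with $v$ a subsolution and $g$ a harmonic polynomial. This shows that $u$ is $\omega$-harmonic on graphs. If $u$ is $\omega$-harmonic on graphs, then $W(u)=0$ by Theorem \ref{super} and Lemma \ref{local}. By Dini's theorem and Lemma \ref{measure}, this is (b). The theorem is thus proved for continuous $u$.

(a)$\Rightarrow$(c) in general. Take concentric balls $B\Subset U\Subset D$ and smooth subsolutions $u_j$ decreasing to $u$ on $U\times X$. Let $V_j=V[u_j|_{\partial B}]$. Then $V_j\geq u_j$ on $B\times X$, and $E(V_j(z))$ is harmonic in $B$ by Lemma \ref{perron} and the continuous case. Extended by $u_j$, the $V_j$ form a decreasing sequence of subsolutions on $U\times X$. Their limit is a subsolution which is at least $u$ and equals $u$ on $\partial B\times X$. By maximality,
\begin{equation}\label{decrease}
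V[u_j|_{\partial B}]\searrow u\quad\text{on }B\times X .
\end{equation}
So $E(u(z))$ is a decreasing limit of harmonic functions in $B$. It is locally integrable, hence harmonic.
\end{proof}

\section{Proof of Theorems \ref{distance} and \ref{dirichlet}}\label{sec dist}

We have seen that the energy of a subsolution is subharmonic. Here is the counterpart for supersolutions.

\begin{lemma}\label{super energy}
If $w:D\times X\to\R$ is continuous and $\omega$-superharmonic on graphs, then $z\mapsto E(P(w(z)))$ is superharmonic.
\end{lemma}

\begin{proof}
The function is continuous. On a ball $B\Subset D$ with center $z_0$, let $V$ be the envelope of the continuous datum $\zeta\mapsto P(w(\zeta))$. The subharmonic function $\sup_X(V(z)-w(z))$ has nonpositive boundary values, so $V(z_0)\leq P(w(z_0))$. Hence $E(P(w(z_0)))\geq E(V(z_0))$. By Theorem \ref{characterize}, the right side is the mean of $E(P(w(\zeta)))$ over $\partial B$.
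\end{proof}

This lemma will give the subharmonicity of $d_1$. We then recover $d_p$ from the $d_1$-distances between translates, by means of the next two lemmas.

\begin{lemma}\label{spectrum}
For continuous $\phi_0,\phi_1\in\PSH(X,\omega)$ there is a bounded nonincreasing function $\lambda$ on $(0,1)$ such that
\begin{equation}\label{lambda}
d_p(\phi_0+\tau,\phi_1)=\|\lambda-\tau\|_{L^p(0,1)}\quad\text{for all }\tau\in\R,\ 1\leq p<\infty .
\end{equation}
Moreover, $\int_0^1\lambda=E(\phi_1)-E(\phi_0)$, and for $0<s<1$,
\begin{equation}\label{min formula}
\int_0^s\lambda-\int_s^1\lambda=\min_{\tau\in\R}\big(d_1(\phi_0+\tau,\phi_1)+(2s-1)\tau\big).
\end{equation}
\end{lemma}

\begin{proof}
For $\phi_0,\phi_1\in\cH_\omega$, let $\lambda$ be the nonincreasing rearrangement of $\dot\phi_0$ with respect to $\omega_{\phi_0}^n/\Vol$. The weak geodesic from $\phi_0+\tau$ to $\phi_1$ is $\phi_r+(1-r)\tau$, so (\ref{lambda}) follows from \ref{E4}. In general, approximate $\phi_0,\phi_1$ uniformly by elements of $\cH_\omega$. The corresponding functions $\lambda$ are monotone and uniformly bounded. A subsequence converges pointwise, and (\ref{lambda}) passes to the limit.

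Taking $p=1$ and $\tau$ very negative gives the value of $\int_0^1\lambda$, by \ref{E3}. Finally, $\|\lambda-\tau\|_{L^1}\geq\int_0^s(\lambda-\tau)-\int_s^1(\lambda-\tau)$, with equality for $\tau=\lambda(s)$. This is (\ref{min formula}).
\end{proof}

The following is a variant of Kiselman's minimum principle \cite{Kis}; compare \cite{RWN}.

\begin{lemma}\label{minimum}
Let $G(z,\tau)$ be continuous on $D\times\R$ and convex in $\tau$, with $G\to\infty$ as $|\tau|\to\infty$ locally uniformly in $z$. If $G(z,\ell(z))$ is subharmonic for every real affine function $\ell$, then $\min_\tau G(z,\tau)$ is subharmonic.
\end{lemma}

\begin{proof}
On a relatively compact subdomain, mollify $G$ in $(z,\tau)$ and add $\varepsilon\tau^2$. This preserves the hypotheses, and the minima converge locally uniformly. So we may assume that $G$ is smooth with $G_{\tau\tau}>0$. The minimizer $\tau(z)$ is then smooth. Let $\ell$ be its first order Taylor polynomial at $z_0$. Since $G_\tau(z,\tau(z))=0$, we have $G(z,\ell(z))-G(z,\tau(z))=O(|z-z_0|^4)$. Hence the Laplacian of $G(z,\tau(z))$ at $z_0$ is nonnegative.
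\end{proof}

\begin{proof}[Proof of Theorem \ref{distance}]
First let $u,v$ be continuous on $D\times X$. By Theorem \ref{characterize} they are $\omega$-superharmonic on graphs. So is $\min(u,v)$, directly from the definition. By \ref{E3}, Lemma \ref{super energy} and the harmonicity of $E(u(z))$ and $E(v(z))$, the function $d_1(u(z),v(z))$ is subharmonic. The same holds with $u+\ell(z)$ in place of $u$, for any real affine $\ell$.

Let $\lambda_z$ be the function attached to $u(z),v(z)$ by Lemma \ref{spectrum}. For $0<s<1$, let $\sigma_s$ equal $1$ on $(0,s)$ and $-1$ on $(s,1)$. Lemma \ref{minimum} applies to
$$G(z,\tau)=d_1(u(z)+\tau,v(z))+(2s-1)\tau,$$
so $\int_0^1\sigma_s\lambda_z$ is subharmonic in $z$ by (\ref{min formula}). Also $\int_0^1\lambda_z$ is harmonic. A nonincreasing step function $g$ on $(0,1)$ is a constant plus a combination of the $\sigma_s$ with nonnegative coefficients. So $\int_0^1g\lambda_z$ is subharmonic for every such $g$. With $p'$ the conjugate exponent, we have
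$$d_p(u(z),v(z))=\|\lambda_z\|_{L^p}=\sup\Big\{\int_0^1g\lambda_z:\ g\text{ a nonincreasing step function},\ \|g\|_{L^{p'}}\leq1\Big\},$$
because the extremal function in H\"older's inequality is bounded and nonincreasing. The left side is continuous and is a supremum of subharmonic functions, so it is subharmonic. By the maximum principle, (\ref{contraction}) follows for continuous data.

Now let $u$ be any $\cE^p$-solution, and take $B$, $u_j$ and $V_j=V[u_j|_{\partial B}]$ as in (\ref{decrease}). For $l\geq j$, by (\ref{contraction}) and \ref{E2},
$$d_p(V_j(z),V_l(z))\leq\int_{\partial B}d_p(u_j,u_l)\,d\mu_z\leq\int_{\partial B}d_p(u_j,u)\,d\mu_z .$$
The last integrand tends to $0$ by \ref{E1}, and it is dominated by the bounded function $d_p(u_1,u)$. So $V_j$ converges for $d_p$, locally uniformly in $B$. The limit is $u$, by (\ref{decrease}) and \ref{E1}. Hence $u$ is $d_p$-continuous. Treating $v$ in the same way, we see that $d_p(u(z),v(z))$ is a locally uniform limit of subharmonic functions in $B$.
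\end{proof}

\begin{proof}[Proof of Theorem \ref{dirichlet}]
Fix a sequence $\phi_i\in\cH_\omega$ dense in $\cE^p$. Give $L^1(\partial D,\cE^p)$ the distance $\int d_p(\nu,\nu')\,d\mu_{z_0}$ for some $z_0\in D$. Continuous data are dense in this space. Indeed, replacing $\nu(\zeta)$ by the nearest of $\phi_1,\dots,\phi_N$ approximates $\nu$ by maps with finitely many values. Given such a map, choose compact subsets $K_i$ of its level sets with nearly full total measure, and a continuous partition of unity $\chi_i$ with $\chi_i=1$ on $K_i$. Then $\sum\chi_i\phi_i$ is a continuous datum close to it.

\emph{Existence.} Let continuous data $\nu_j$ converge to $\nu$. By (\ref{contraction}) and Harnack's inequality, $V[\nu_j]$ converges locally uniformly to a continuous map $V[\nu]:D\to\cE^p$, which does not depend on the sequence. Inequality (\ref{contraction}) passes to the limit. Since $V[\phi]=\phi$ for constant data, it contains (\ref{boundary}). By \ref{E1}, $V[\nu_j](z_j)\to V[\nu](z)$ in $L^1(X)$ whenever $z_j\to z$. So (\ref{distribution}) passes to the limit, and $V[\nu]$ is a subsolution by Lemma \ref{slices}. Its energy is a locally uniform limit of harmonic functions. By Theorem \ref{characterize}, it is an $\cE^p$-solution.

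\emph{Uniqueness.} Let $V,V'$ be $\cE^p$-solutions satisfying (\ref{boundary}). The function $g=\frac12d_p(V,V')$ is subharmonic, and $g\leq Hf_i$ for every $i$, where $f_i=d_p(\nu,\phi_i)$. For continuous functions $f_1',\dots,f_N'$ on $\partial D$, the subharmonic function $g-\sum_{i\leq N}H|f_i-f_i'|$ is below each $Hf_i'$. By the maximum principle, it is below $H(\min_{i\leq N}f_i')$. Letting $f_i'\to f_i$ in $L^1$ gives $g\leq H(\min_{i\leq N}f_i)$. As $N\to\infty$, the minimum decreases to $0$. So $V=V'$.

\emph{Boundary values.} If $\nu$ is $d_p$-continuous, (\ref{boundary}) with $\phi=\nu(\zeta)$ shows that $V(z)\to\nu(\zeta)$ as $z\to\zeta$. Uniqueness among solutions with these boundary values follows from Theorem \ref{distance}. If $\partial D$ is smooth, we apply Fatou's theorem to all the $Hf_i$. For almost every $\zeta$, the nontangential upper limit of $d_p(V(z),\nu(\zeta))$ is then at most $2\inf_if_i(\zeta)=0$. The assertion on continuous data is Lemma \ref{perron} together with Theorem \ref{characterize}.
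\end{proof}

\section{Harmonic maps}\label{sec harmonic}

We use the following facts from \cite{KS}. Let $\Omega\subset\R^m$ be a bounded domain with smooth boundary, and $Y$ a complete CAT(0) space. Among the maps in $W^{1,2}(\Omega,Y)$ having the trace of a given one, there is a unique energy minimizer \cite[Theorem 2.2]{KS}. It is locally Lipschitz \cite[Theorem 2.4.6]{KS} and harmonic. The energy of a map into a product is the sum of the energies of its components, and for $Y=\R$ it is a multiple of the Dirichlet integral. Composition with a $1$-Lipschitz map does not increase the energy and commutes with taking traces. The next lemma is known (compare \cite{Fug}).

\begin{lemma}\label{convex}
Let $w:\Omega\to Y$ be a minimizer, $F:Y\to\R$ continuous and convex, and $g\in W^{1,2}(\Omega)$ harmonic. If $F\circ w\leq g$ holds for the traces, it holds in $\Omega$. In particular, $F\circ w$ is subharmonic for every harmonic map $w$.
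\end{lemma}

\begin{proof}
The map $(w,g)$ into $Y\times\R$ is a minimizer whose trace lies in the closed convex set $\{(y,c):F(y)\leq c\}$. The nearest point projection onto this set is $1$-Lipschitz. By uniqueness, composing with it does not change $(w,g)$.
\end{proof}

The main point is to show that energy minimizers are subsolutions. We do this by testing against functions on $\R^m\times\cE^2$ that are convex up to a quadratic correction.

\begin{lemma}\label{KS solution}
A harmonic map $w:D'\to\cE^2$ is an $\cE^2$-solution.
\end{lemma}

\begin{proof}
Both $E$ and $-E$ are continuous and convex on $\cE^2$, so $E(w(t))$ is harmonic by Lemma \ref{convex}. By Theorem \ref{characterize} and Lemma \ref{slices}, it remains to verify (\ref{distribution}).

Fix a chart of $X$ with potential $\psi$ and a matrix $A$, and write $z=t+is$. Let $t$ range over a small ball, and consider test functions $\rho(s,x)$ such that $x+A(t+is)$ stays in a compact part of the chart on their support. Put
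$$F_\rho(t,\phi)=\iint(\phi+\psi)\big(x+A(t+is)\big)\,\rho(s,x)\,ds\,dx,\qquad\phi\in\cE^2 .$$
This is a continuous function of $(t,\phi)$ by \ref{E1}. Fix $\rho\geq0$ and write $\rho_{jl}=\partial^2\rho/\partial s_j\partial s_l$.

Let $(t+ra,\phi_r)$, $0\leq r\leq1$, be a geodesic in $\R^m\times\cE^2$, and let $\zeta=r+i\sigma$ with $\sigma$ small. By \ref{E4}, $(\phi_{\re\zeta}+\psi)(x+A(t+is+\zeta a))$ is subharmonic in $\zeta$ for each $(s,x)$. Its integral against $\rho$ is
$$G(r,\sigma)=\iint(\phi_r+\psi)\big(x+A(t+ra+is)\big)\,\rho(s-\sigma a,x)\,ds\,dx .$$
So $G$ is subharmonic. Since $G$ and $G_{\sigma\sigma}$ are continuous, the inequality $G_{rr}+G_{\sigma\sigma}\geq0$ restricts to $\sigma=0$. That is, as distributions in $r$,
\begin{equation}\label{semiconvex}
\frac{d^2}{dr^2}F_\rho(t+ra,\phi_r)\geq-\sum_{j,l}a_ja_lF_{\rho_{jl}}(t+ra,\phi_r).
\end{equation}

Fix $t_0$ and $\varepsilon>0$, and put $b_{jl}=F_{\rho_{jl}}(t_0,w(t_0))$. Let $Y$ be a closed ball about $(t_0,w(t_0))$ in $\R^m\times\cE^2$ on which the matrix $(F_{\rho_{jl}})$ is within $\varepsilon$ of $b$ in operator norm. It is a complete CAT(0) space. By (\ref{semiconvex}), the function
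$$F_\rho(t,\phi)+\tfrac12\sum_{j,l} b_{jl}t_jt_l+\tfrac\varepsilon2|t|^2$$
is convex on $Y$. Near $t_0$, the map $t\mapsto(t,w(t))$ is harmonic with values in $Y$. By Lemma \ref{convex}, near $t_0$ we have
$$\Delta_t\big[F_\rho(t,w(t))\big]\geq-\Tr b-m\varepsilon\geq-F_{\Delta_s\rho}(t,w(t))-2m\varepsilon .$$
Since $t_0$ and $\varepsilon$ are arbitrary, $\Delta_t[F_\rho(t,w(t))]+F_{\Delta_s\rho}(t,w(t))\geq0$.

This says that the distribution $\Delta_z\big[(w(\re z)+\psi)(x+Az)\big]$ is nonnegative on products $\eta(t)\rho(s,x)$ of nonnegative test functions. Mollifying with product kernels, we see that it is nonnegative. After the change of variables $(z,x)\mapsto(z,x+Az)$, this is (\ref{distribution}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{harmonic}]
We start with the Lipschitz estimate, which uses the classical reflection argument. Let $u$ be an $\cE^p$-solution with $d_p(u,0)\leq K$ on $B(t_0,3r)\Subset D'$. For distinct $t,t'\in B(t_0,r)$, let $c$ be their midpoint and $R$ the reflection exchanging them. Since $R$ extends to an affine unitary map of $\C^m$, the map $u\circ R$ is a subsolution with harmonic energy, hence an $\cE^p$-solution. By Theorem \ref{distance}, $d_p(u,u\circ R)$ is continuous and subharmonic on $B(c,2r)$. It is at most $2K$ and vanishes on the hyperplane fixed by $R$. Comparing it with the harmonic measure of the hemisphere in a half ball, we get
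$$d_p(u(t),u(t'))\leq C_mK\,|t-t'|/r .$$

Next let $w$ be the minimizer on a smoothly bounded domain $\Omega$ with trace $\nu$. By Lemma \ref{KS solution}, it is an $\cE^2$-solution. For $\phi\in\cE^2$, the function $F=d_2(\cdot,\phi)$ is convex and $1$-Lipschitz. The harmonic function in $W^{1,2}(\Omega)$ with the same trace as $F\circ w$ is the Poisson integral of $d_2(\nu,\phi)$. So Lemma \ref{convex} gives (\ref{boundary}), and $w=V[\nu]$ by Theorem \ref{dirichlet}.

Finally, let $u$ be an $\cE^2$-solution and $B\Subset D'$ a ball. Then $u$ is Lipschitz on $\overline B$, so it belongs to $W^{1,2}(B,\cE^2)$. By Theorem \ref{dirichlet}, $u=V[u|_{\partial B}]$, which we have just identified with the minimizer. Hence $u$ is harmonic. The converse is Lemma \ref{KS solution}.
\end{proof}

We now come to quantization, in both the complex and the real case. As in \cite{DLR}, we gain positivity by passing from $\phi$ to $P(\delta\phi)/\delta$ with $\delta>1$. We need an estimate for this operation which is linear in $d_p(\phi,0)$.

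\begin{lemma}\label{dilate}
If $\phi\in\PSH(X,\omega)$ is continuous, $\phi\leq0$ and $1<\delta\leq2$, then
$$d_p(P(\delta\phi),\phi)\leq C(\delta-1)\,d_p(\phi,0),$$
where $C$ depends only on $X,\omega,p$.
\end{lemma}

\begin{proof}
Put $\chi=P(\delta\phi)\leq\phi$. The measure $\omega_\chi^n$ is carried by $K=\{\chi=\delta\phi\}$, and $\omega_\chi\leq\delta\,\omega_{\chi/\delta}$. We have $\chi/\delta\leq\phi$ with equality on $K$. The standard inequality $\omega^n_{\max(a,b)}\geq\mathbf 1_{\{a\geq b\}}\omega_a^n$ (see \cite{GZ}) gives $\mathbf 1_K\omega_{\chi/\delta}^n\leq\omega_\phi^n$. So $\omega_\chi^n\leq\delta^n\mathbf 1_K\omega_\phi^n$, and
$$\int_X(\phi-\chi)^p\omega_\chi^n\leq2^n(\delta-1)^p\int_X|\phi|^p\omega_\phi^n .$$
The lemma follows from \ref{E2}.
\end{proof}

From now on $\omega$ is the curvature of $(L,h)$. Give $\cH_k$ the complete metric
$$\varrho(G,G')=\max_{s\neq0}\big|\log\big(G(s,s)/G'(s,s)\big)\big| .$$
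The maps $H_k$ and $FS_k$ reverse order, and $|FS_k(G)-FS_k(G')|\leq\varrho(G,G')/k$. A family of norms is called subharmonic if the logarithm of the norm of every local holomorphic section is subharmonic. We use the following known results.

\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} The dual of a HYM metric is HYM. A HYM metric $G$ is a subharmonic family of norms, and $\log\sup_s N(s)/\|s\|_G$ is subharmonic for every subharmonic family $N$. In particular, the $\varrho$-distance between two HYM metrics is subharmonic. Continuous boundary values have a unique HYM extension \cite{CS,Don92,Ham}. (To pass from smoothly bounded to regular domains, exhaust the domain and use the subharmonicity of the distance to constant metrics to obtain barriers.)
\item\label{Q2} If $G$ is HYM, then $FS_k(G)$ is a subsolution \cite[proof of Theorem 1.2]{Wu23}.
\item\label{Q3} There are a constant $C$ and, for each $\delta>1$, an integer $k_0(\delta)$ such that the following hold for $k\geq k_0(\delta)$. For every bounded subsolution $u$, the dual of $H_k(u/\delta)$ is a subharmonic family of norms (\cite[Proposition 2.3]{Wu23}, based on \cite{Ber09}). For every bounded $\phi\in\PSH(X,\omega)$, we have $FS_kH_k(\phi/\delta)\geq\phi/\delta-C/k$ (the Ohsawa--Takegoshi theorem in the form \cite[Theorem 2.11]{DLR}).
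\item\label{Q4} For $\phi\in\cE^p$, $d_p(FS_kH_k(\phi),\phi)\to0$ \cite[Theorem 1.2(i)]{DLR}.
\item\label{Q5} For $c>0$ and $\phi\in\cE^1$ with $\sup\phi=0$, we have $\log\int_Xe^{-c\phi}\omega^n\leq C_c(1-E(\phi))$ (\cite[Theorem 1.1]{BB}, extended from $\cH_\omega$ by monotone convergence).
\end{enumerate}

By \ref{Q5} and \ref{E1}, we have $\varrho(H_k(\phi),H_k(0))\leq C_k(1+d_p(\phi,0))$. The map $H_k:\cE^p\to\cH_k$ is also continuous. Indeed, if $\phi_j\to\phi$, then $e^{-k\phi_j}$ converges in measure and is bounded in $L^2$ by \ref{Q5}. A continuous map of linear growth induces a continuous map of $L^1$ spaces, here from $L^1(\partial D,\cE^p)$ to $L^1(\partial D,\cH_k)$. By \ref{Q1}, the proof of Theorem \ref{dirichlet} applies to $(\cH_k,\varrho)$; a locally uniform limit of HYM metrics is HYM, as one sees by solving the Dirichlet problem on balls. So there is a unique HYM metric $V^k$ with
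$$\varrho(V^k(z),G)\leq\int_{\partial D}\varrho(H_k(\nu),G)\,d\mu_z\quad\text{for all }z\in D,\ G\in\cH_k,$$
and $V^k(z)$ depends continuously on $\nu\in L^1(\partial D,\cE^p)$.

\begin{proof}[Proof of Theorem \ref{quantization}]
We claim that for $1<\delta\leq2$ and $k\geq k_0(\delta)$,
\begin{equation}\label{main estimate}
\begin{aligned}
d_p\big(FS_k(V^k(z)),V[\nu](z)\big)\leq{}&2\int_{\partial D}d_p(FS_kH_k(\nu),\nu)\,d\mu_z\\
&+C(\delta-1)\int_{\partial D}\big(1+d_p(\nu,0)\big)d\mu_z+\frac Ck,
\end{aligned}
\end{equation}
with $C$ independent of $\nu,k,\delta,z$. For fixed $k$ and $z$, both sides are continuous in $\nu$, so we may assume that $\nu$ is a continuous datum. Subtracting $f(\zeta)=\sup_X\nu(\zeta)$ from $\nu$ subtracts $Hf$ from both $V[\nu]$ and $FS_k(V^k)$. It does not change the first integral, and it increases the second by at most a constant factor, by \ref{E1}. So we may also assume that $\nu\leq0$.

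Put $V=V[\nu]$, $V^+=V[FS_kH_k(\nu)]$ and $V^-=V[P(\delta\nu)]$. These are envelopes of continuous data, and $V^-\leq0$. By \ref{Q2}, $FS_k(V^k)\leq V^+$. On $\partial D$ we have $V^-/\delta\leq\nu$, hence $H_k(V^-/\delta)\geq V^k$. By \ref{Q3} and \ref{Q1}, applied to the dual metrics, this inequality holds in $D$. Using \ref{Q3} again, we get
$$V^--\frac Ck\leq\frac{V^-}\delta-\frac Ck\leq FS_kH_k\Big(\frac{V^-}\delta\Big)\leq FS_k(V^k)\leq V^+ .$$
By \ref{E2} and the triangle inequality, at every $z$,
$$d_p(FS_k(V^k),V)\leq d_p\Big(V^--\frac Ck,V^+\Big)+d_p(V^+,V)\leq2d_p(V^+,V)+d_p(V^-,V)+\frac Ck .$$
Now (\ref{contraction}) and Lemma \ref{dilate} give (\ref{main estimate}).

The first integrand in (\ref{main estimate}) tends to $0$ pointwise by \ref{Q4}, and we need to dominate it. For continuous $\phi$ with $\sup\phi=0$ and $k\geq k_0(2)$, we have
$$P(2\phi)-C\leq FS_kH_k\big(P(2\phi)/2\big)\leq FS_kH_k(\phi)\leq FS_kH_k(0)\leq C .$$
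The last bound is uniform in $k$, by the sub-mean value inequality on fixed coordinate balls. By \ref{E2} and Lemma \ref{dilate},
$$d_p(FS_kH_k(\phi),\phi)\leq C\big(1+d_p(\phi,0)\big)$$
with $C$ independent of $k$. Adding constants and using the continuity of $FS_kH_k$, we extend this to all $\phi\in\cE^p$. By dominated convergence and Harnack's inequality, the first integral in (\ref{main estimate}) tends to $0$ locally uniformly in $z$. We let $k\to\infty$ and then $\delta\to1$.
\end{proof}

\section{Appendix}

Both examples are on $X=\mathbb P^1$, with $\omega=\ddb\psi$ and $\psi=\log(1+|x|^2)$. For a continuous function $g$ on $[0,1]$, put
$$\phi_g(x)=\max_{0\leq q\leq1}\big(q\log|x|^2-g(q)\big)-\psi(x).$$
This extends to a continuous $\omega$-plurisubharmonic function on $X$. It vanishes identically for $g=S$, where $S(q)=q\log q+(1-q)\log(1-q)$. The usual toric formula for the energy is
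\begin{equation}\label{toric}
E(\phi_g)=\int_0^1(S-g^{**})\,dq,
\end{equation}
where $g^{**}$ is the convex envelope of $g$.

We first consider the Legendre transform. Following \cite{BCKR}, Wu defines it by $\hat\phi(y)=\sup_x(-D_\omega(x,\bar y)-\phi(x))$, where $D_\omega$ is Calabi's diastasis. Here
$$D_\omega(x,\bar y)=\psi(x)+\psi(y)-\log|1+xy|^2$$
is globally defined, and the conjugate form $\tilde\omega=\ddb\psi(\bar x)$ of \cite{Wu24} equals $\omega$. The maximum of $\log|1+xy|^2$ over the argument of $x$ is
$$2\log(1+|xy|)=\max_q\big(q\log|x|^2+q\log|y|^2-2S(q)\big).$$
Exchanging the suprema over $q$ and $|x|$ gives $\widehat{\phi_g}=\phi_{2S-g}$ for convex $g$.

Let $\theta$ be smooth and convex on $[0,1]$ with $\max q(1-q)\theta''(q)=1$, for instance $\theta=2(q-\frac12)^2$. On the strip $0<t=\re z<2$, put $u(z)=\phi_{S+t\theta}$. This is a smooth geodesic in $\cH_\omega$. It is a subsolution, since $u+\psi$ is locally a supremum of pluriharmonic functions for $x\neq0,\infty$, and $u$ is continuous. Its transform is $\hat u(z)=\phi_{S-t\theta}$. Since $S''=1/(q(1-q))$, the function $S-t\theta$ is convex exactly when $t\leq1$. By (\ref{toric}),
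$$E(\hat u(z))=t\int_0^1\theta\,dq\quad\text{for }t\leq1,\qquad E(\hat u(z))>t\int_0^1\theta\,dq\quad\text{for }t>1 .$$
So $E(\hat u(z))$ is not concave in $t$. By Lemma \ref{super energy}, $\hat u$ is not $\tilde\omega$-superharmonic on graphs. This disproves the first assertion of Wu's conjecture. Taking for $\theta''$ a narrow bump, we can make $\sup|u|\leq2\max|\theta|$ as small as we like.

Finally, we show that Theorem \ref{characterize} fails without the finite energy assumption. The subsolution $u(z,x)=-\psi(x)$ does not depend on $z$, so it is maximal by the maximum principle in $z$. It is the decreasing limit of the smooth subsolutions
$$u_j=\log\big(1+e^{|z|^2-j}|x|^2\big)-\psi(x).$$
By (\ref{toric}), $E(u_j(z))=(|z|^2-j)/2$. So $E(u(z))\equiv-\infty$, and by (\ref{push}) the measures $W(u_j)$ do not tend to $0$. Thus (a) holds, while (b) and (c) fail.

\end{document}
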